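\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\per}{\opname{per}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\Out}{\opname{Out}}
\newcommand{\cok}{\opname{cok}}
\newcommand{\rad}{\opname{rad}}
\renewcommand{\ker}{\opname{ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
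\newcommand{\mg}{\mathfrak{g}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orbit categories via Jordan blocks]{Orbit categories of a spherical object via Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Yang showed that the orbit categories of the category generated by a spherical object are triangulated, compared them with orbit categories of derived tubes, and computed the Ringel--Hall Lie algebra in the $2$-periodic case. We derive these results from the Jordan form of a nilpotent operator and one formula for mapping cones. We also compute the Picard groups involved, and correct two points in the original statement.\\
MSC classification 2020: 18G80, 16E35, 16E45, 17B65.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, $w$ an integer and $d=1-w$. The algebraic triangulated $k$-category $\cs_w$ generated by a $w$-spherical object was studied by J{\o}rgensen~\cite{Jo} and by Keller--Yang--Zhou~\cite{KYZ}. Fu and Yang~\cite{FY} related its orbit categories to those of $\cd^b(\ct_n)$, where $\ct_n$ is the standard tube of rank $n$. They then determined the Lie algebra which the construction of Peng--Xiao~\cite{PX00} attaches to $\cs_w/\Sigma^2$.

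We give short proofs of both of their main theorems. Let $\G$ be the group of automorphisms of the $k$-algebra $k[[z]]$. We identify $b\in k^\times$ with the element $z\mapsto bz$ of $\G$.

\begin{theorem}\label{t:orbit}
Let $n\geq 1$.
\begin{itemize}
\item[(a)] There are isomorphisms of groups
\begin{align*}
f&:\Aut(\cs_w)\longrightarrow\begin{cases}k^\times\times\Z&\text{if }w\neq1,\\ \G\times\Z&\text{if }w=1,\end{cases}\\
g&:\Aut(\cd^b(\ct_n))\longrightarrow\G\times\Z/n\Z\times\Z,
\end{align*}
with $f(\Sigma)=(1,1)$, $g(\Sigma)=(1,0,1)$ and $g(\tau)=(1,1,0)$ for the Auslander--Reiten translation $\tau$.
\item[(b)] Let $a\in k^\times$. Then $\cs_w/f^{-1}(a,n)$ has a canonical triangle structure, for which the projection from $\cs_w$ is a triangle functor. It is triangle equivalent to $\per\tL$, where
\[\tL=k\langle s,r,r^{-1}\rangle/(s^2,\ sr-(-1)^{nw}a\,rs),\qquad |s|=w,\quad |r|=n,\]
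has zero differential.
\item[(c)] Put $m=\gcd(n,d)$, $n'=n/m$, $d'=d/m$, and let $cd'\equiv1\pmod{n'}$. For $b\in k^\times$, the category $\cd^b(\ct_{n'})/g^{-1}(b,c,m)$ has a canonical triangle structure. It is triangle equivalent to $\cs_w/f^{-1}(a,n)$ for $a=(-1)^{dn'}b$.
\end{itemize}
\end{theorem}

This differs from \cite[Theorem 1.1]{FY} in two places, in both of which the statement given there is false. First, that statement has $k^\times$ in place of $\G$; see Remark~\ref{r:nonabelian}. Second, its condition in (c) reads $a=((-1)^db)^{n'}$; see Example~\ref{e:counter}. That condition is right if $b$ is taken to be a scalar applied to \emph{every} arrow of the cyclic quiver. The first coordinate of $g$ is then $b^{n'}$, so this reading is a special case of (c). The second theorem needs no change.

\begin{theorem}\label{t:lie}
Let $k$ be finite, and let $\mg$ be the Ringel--Hall Lie algebra of $\cs_w/\Sigma^2$ over $\Q$.
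\begin{itemize}
\item[(a)] For odd $w$, it is the infinite-dimensional Heisenberg Lie algebra.
\item[(b)] For even $w$, its center is infinite-dimensional. The quotient by the center has a basis $a_x$ $(x\in\N\cup\{0\})$, $b_y,c_y$ $(y\in\N-\frac12)$ with
\begin{gather*}
[a_x,a_{x'}]=[b_y,b_{y'}]=[c_y,c_{y'}]=0,\qquad [b_y,c_{y'}]=2a_{y+y'}-2a_{|y-y'|},\\
[a_x,b_y]=b_{y+x}+\sgn(y-x)b_{|y-x|},\\
[a_x,c_y]=-c_{y+x}-\sgn(y-x)c_{|y-x|}.
\end{gather*}
\end{itemize}
\end{theorem}

The only earlier proof known to us is that of \cite{FY}. It adapts the proof of Keller's theorem on orbit categories~\cite{Ke05}, using the classification of possibly infinite-dimensional graded $k[t]$-modules, and it applies that theorem to tubes. The Hall numbers are then computed in a root category for odd $w$ and in a cluster tube for even $w$.

We begin instead with $\per\tL$, which is triangulated by definition. Its objects are given by nilpotent operators, so they are sums of Jordan blocks. Each block visibly comes from $\cs_w$ and from $\cd^b(\ct_{n'})$, and this gives (b) and (c) without Keller's theorem. The cone formula behind the normal form also gives all the Hall numbers we need, for both parities at once. Tubes play no role in the proof of Theorem~\ref{t:lie}.

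Several of the tools are known. The indecomposables of $\cs_w$ were classified in \cite{Jo,KYZ}. The functors $P$ below are versions of the Koszul functor for algebras with radical square zero, cf.\ \cite{BL,Ya}. Lemma~\ref{l:orbit} is a twisted form of the embedding of an orbit category into periodic complexes, cf.\ \cite{PX97,St}. Lemma~\ref{l:cone} is Gaussian elimination; a similar description of cones in the cluster tube is used in \cite[Section 4.3]{FY}. Derived Picard groups of graded gentle algebras, including infinite-dimensional contributions like $\G$, have been studied in much greater generality by Opper~\cite{Op24,Op25}.

Section~\ref{s:prelim} contains the normal form and the proof of Theorem~\ref{t:orbit}(a). Parts (b) and (c) are proved in Section~\ref{s:triangle}, and Theorem~\ref{t:lie} in Section~\ref{s:lie}.

\section{Preliminaries}\label{s:prelim}

\subsection{Derived categories}
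Our reference is \cite{Ke94}. A graded algebra $A$ is regarded as a dg algebra with zero differential, dg modules are right modules, and $\per A$ is the thick subcategory of $\cd A$ generated by $A$. The shift $\Sigma$ changes the sign of the differential, keeps the action, and multiplies morphisms of degree $p$ by $(-1)^p$. For a graded automorphism $\phi$ of $A$, the module $\phi^*M$ is $M$ with the action $v\cdot x=v\phi(x)$.

For a triangulated category with a dg enhancement, $\Aut$ denotes the group of $k$-linear triangle auto-equivalences having a dg lift, up to isomorphism of triangle functors. For $\per A$, these are the auto-equivalences $-\ten^{\mathbf L}_AX$ given by dg bimodules $X$.

\subsection{Orbit categories}
The orbit category by an auto-equivalence $F$ has morphism spaces $\bigoplus_{p\in\Z}\Hom(X,F^pY)$. Given a dg lift of $F$, the same formula defines the dg orbit category~\cite{Ke05}. If the latter is pretriangulated, the orbit category inherits a triangle structure for which the projection is a triangle functor. This is the \emph{canonical} triangle structure.

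\begin{lemma}\label{l:orbit}
Let $\phi$ be an automorphism of a graded algebra $A$, and $F=\Sigma^n\phi^*$. Let $B=\bigoplus_{p\in\Z}Ar^p$ be the graded algebra with
\[|r|=n,\qquad xr=(-1)^{n|x|}r\phi(x)\quad(x\in A).\]
If $-\ten^{\mathbf L}_AB:\per A\to\per B$ is essentially surjective, then $(\per A)/F$ has a canonical triangle structure and is triangle equivalent to $\per B$.
\end{lemma}

\begin{proof}
The maps $v\ten r^{-1}\mapsto(-1)^{n|v|}v$ form an isomorphism of dg functors $-\ten_AAr^{-1}\to F$. We may therefore identify $F^p$ with $-\ten_AAr^{-p}$. For K-projective perfect dg modules $X,Y$, consider the map of complexes
\[\bigoplus_p\Hom^\bullet_A(X,F^pY)\longrightarrow\Hom^\bullet_A(X,Y\ten_AB)=\Hom^\bullet_B(X\ten_AB,Y\ten_AB).\]
It respects composition, and it is a quasi-isomorphism because $X$ is compact. By the hypothesis, we obtain a quasi-equivalence from the dg orbit category to the standard enhancement of $\per B$.
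\end{proof}

\subsection{Jordan blocks}\label{ss:blocks}
Let $\Lambda=k[s]/(s^2)$ with $|s|=w$. In this subsection $(A,K)$ is either $(\Lambda,k)$ or $(\tL,k[r,r^{-1}])$. Thus $A=K\oplus Ks$, and $sx=\sigma(x)s$ for an automorphism $\sigma$ of $K$. Nonzero homogeneous elements of $K$ are invertible, so graded $K$-modules are free and graded submodules have complements. Also $K^0=k$.

A \emph{pair} is a finitely generated graded $K$-module $V$ with a nilpotent additive operator $N$ of degree $d$ which is semilinear: $N(vx)=N(v)\sigma(x)$. Morphisms of pairs are $K$-linear maps of degree $0$ commuting with $N$. The shift $\Sigma V$ carries the operator $-N$. A pair defines a dg $A$-module
\[P(V)=V\ten_KA=V\oplus Vs,\qquad \partial(v)=N(v)s,\quad\partial(vs)=0,\]
and $P(\Sigma V)=\Sigma P(V)$.

A \emph{block of length} $\ell\geq1$ is a pair with a homogeneous basis $v,Nv,\dots,N^{\ell-1}v$, where $N^\ell v=0$. Every pair is a direct sum of blocks, by the usual induction. Namely, decompose the smaller pair $NV$, prolong each of its chains by a homogeneous preimage of the first vector, and complete the last vectors of the chains to a homogeneous basis of $\ker N$.

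In particular, $P(V)$ has a finite filtration whose factors are shifts of $A$. So it lies in $\per A$, and morphisms $P(V)\to P(V')$ in $\per A$ are homotopy classes of chain maps. The chain maps are exactly the $A$-linear maps given by
\begin{equation}\label{e:maps}
f(v)=f_0(v)+f_1(v)s\qquad(v\in V),
\end{equation}
where $f_0:V\to V'$ is a morphism of pairs and $f_1:V\to V'$ is an arbitrary semilinear map of degree $-w$. If $f$ is null-homotopic, then $f_0=0$.

\begin{lemma}\label{l:cone}
The cone of the chain map \eqref{e:maps} is quasi-isomorphic to $P(W)$, where
\[W=\cok f_0\oplus\Sigma\ker f_0\quad\text{has the operator}\quad\begin{pmatrix}N&\bar f_1\\0&-N\end{pmatrix}\]
and $\bar f_1:\ker f_0\to\cok f_0$ is induced by $f_1$.
\end{lemma}

\begin{proof}
Write $V=U\oplus\ker f_0$ and $V'=f_0(U)\oplus U'$ as graded $K$-modules. In the cone $C=P(V')\oplus\Sigma P(V)$ we have
\[\partial(\Sigma v)=f_0(v)+f_1(v)s-(\Sigma Nv)s.\]
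Let $(u_j)$ be a homogeneous basis of $\Sigma U$. The $u_j$ and $\partial u_j$, together with bases of $U'$ and $\Sigma\ker f_0$, form a basis of $C$ modulo $s$. As $s^2=0$, they form an $A$-basis of $C$. The dg submodule generated by the $u_j$ and $\partial u_j$ is contractible and contains $\partial(\Sigma U)s=f_0(V)s$. Identifying $U'$ with $\cok f_0$, we see that the quotient by this submodule is $P(W)$.
\end{proof}

\begin{proposition}\label{p:normal}
Every object of $\per A$ is a finite direct sum of objects $P(V)$ with $V$ a block. These have local endomorphism algebras with residue field $k$. Moreover, $P(V)\cong P(V')$ if and only if $V\cong V'$.
\end{proposition}

\begin{proof}
The last assertion holds because $f\mapsto f_0$ is well defined on homotopy classes and respects composition. Let $V$ be a block of length $\ell$. The action of $f_0$ on $V/NV$ defines a surjective homomorphism $\End(P(V))\to K^0=k$. For $f$ in its kernel we have $f_0^\ell=0$, hence $f^{2\ell}=0$. So $\End(P(V))$ is local.

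Consider now the objects of $\cd A$ isomorphic to $P(V)$ for some pair $V$. They include $A$ and are closed under shifts. They are closed under cones by Lemma~\ref{l:cone}, and under direct summands by the Krull--Schmidt theorem. Hence they exhaust $\per A$.
\end{proof}

\subsection{The category generated by a spherical object}
An object is \emph{$w$-spherical} if its graded endomorphism algebra is $\Lambda$. An idempotent complete algebraic triangulated category classically generated by such an object is triangle equivalent to $\per\Lambda$, by \cite[Theorem 2.1]{KYZ} (for $w=0$, by tilting theory~\cite{Ke94}). So we take $\cs_w=\per\Lambda$. For $a\in k^\times$, let $\varphi_a$ be the automorphism $s\mapsto as$ of $\Lambda$.

\begin{lemma}\label{l:pic-sphere}
If $w\neq1$, the homomorphism $k^\times\times\Z\to\Aut(\cs_w)$ which sends $(a,n)$ to $\Sigma^n\varphi_a^*$ is bijective.
\end{lemma}

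\begin{proof}
The functor $\Sigma^n\varphi_a^*$ sends $\Lambda$ to $\Sigma^n\Lambda$, which determines $n$. The functor $\varphi_a^*$ acts on the graded endomorphism algebra of $\Lambda$ by $\varphi_a^{-1}$. This algebra is commutative, so the action depends only on the isomorphism class of the triangle functor. Injectivity follows.

Let $F=-\ten^{\mathbf L}_\Lambda X$ be an auto-equivalence. Then $F\Lambda\cong P(V)$ for a block $V$, of length $\ell$ say. The endomorphism complex of $P(V)$ is
\[\End_k(V)\xrightarrow{\ [N,-]\ }\End_k(V)s,\]
where $[N,-]$ is the graded commutator. An element of its kernel is freely determined by its value on the generator of $V$. So kernel and cokernel both have dimension $\ell$, and $2\ell=\dim\Lambda=2$. After shifting $F$, we may thus assume that $M=H^*X$ is free as a right module on an element $x$ of degree $0$. As $F$ is fully faithful, the left action is given by an automorphism of $\Lambda$, so $xs=a\,sx$ for some $a\in k^\times$. Then $-\ten_\Lambda M\cong\varphi_a^*$, and it remains to show that the dg bimodules $X$ and $M$ are quasi-isomorphic.

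The normalized bar resolution $Q=\bigoplus_{j\geq0}\Lambda\ten(\Sigma ks)^{\ten j}\ten M$ of $M$ is free as a graded bimodule on elements $x_j$ of degree $-jd$, with $\partial x_j\in\Lambda x_{j-1}\Lambda$. We construct a morphism of dg bimodules $\beta:Q\to X$. Let $\beta(x_0)$ be a cocycle representing $x$. To define $\beta(x_j)$, we need the class of the cocycle $\beta(\partial x_j)$ in $M^{1-jd}$ to vanish. For $j=1$, this class is the image of $\partial x_1$ under $Q\to M$, which is zero. For $j\geq2$ we have $M^{1-jd}=0$, because $M$ lives in degrees $0$ and $1-d$, and $d\neq0$. So $\beta$ exists. It induces the identity on $M$ and is thus a quasi-isomorphism.
\end{proof}

For $w\neq1$ we let $f$ be the inverse of this isomorphism.

\subsection{Standard tubes}\label{ss:tubes}
Let $H$ be the completed path algebra of the cyclic quiver with idempotents $e_i$ and arrows $t_i\in e_{i+1}He_i$, $i\in\Z/n\Z$. Its center is $k[[z]]$, where $z=(\sum t_i)^n$. The tube $\ct_n$ is the category of finite-dimensional left $H$-modules. It is hereditary, and its indecomposables are uniserial. We write $S_i$ for the simple modules. An automorphism $\theta$ of $H$ induces an auto-equivalence $\theta_*$, the restriction along $\theta^{-1}$. The rotation $e_i\mapsto e_{i+1}$, $t_i\mapsto t_{i+1}$ induces $\tau$.

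\begin{lemma}\label{l:pic-tube}
There is an isomorphism $g:\Aut(\cd^b(\ct_n))\to\G\times\Z/n\Z\times\Z$ such that $g(\Sigma^p\theta_*)=(\theta|_{k[[z]]},c,p)$ whenever $\theta(e_i)=e_{i+c}$ for all $i$.
\end{lemma}

\begin{proof}
We first reduce to $\ct_n$, as is usual for hereditary categories (cf.\ \cite{MY,CY}). Let $F$ be a triangle auto-equivalence. For indecomposable $X\in\ct_n$ we have $FX\in\Sigma^{p(X)}\ct_n$ for some integer $p(X)$, and a nonzero map $X\to Y$ forces $p(X)\leq p(Y)$. Any two indecomposables are joined by nonzero maps $X\to Z\to Y$: take $Z$ uniserial, with socle the top of $X$ and top the socle of $Y$. Hence $p$ is constant, and $F\mapsto(\Sigma^{-p}F|_{\ct_n},p)$ is a surjective homomorphism onto $\Aut(\ct_n)\times\Z$.

For injectivity, let $\eta:F|_{\ct_n}\to\mathrm{id}$ be an isomorphism. Extend it to all objects by shifts and direct sums. Naturality needs checking only on the connecting morphism $X\to\Sigma Y$ of an exact sequence $0\to Y\to E\to X\to0$. Complete $(\eta_Y,\eta_E)$ to a morphism of triangles. Its third component equals $\eta_X$, because $FE\to FX$ is an epimorphism in $\ct_n$. This is the required naturality.

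By Morita theory for basic pseudocompact algebras \cite[Chapter IV]{Ga}, the map $\theta\mapsto\theta_*$ identifies $\Out(H)$ with $\Aut(\ct_n)$. (An auto-equivalence extends to inverse limits and preserves the projective cover $H$ of $\bigoplus S_i$.) Up to an inner automorphism, $\theta$ permutes the $e_i$, necessarily by a rotation $c$. So we have a homomorphism $\Out(H)\to\G\times\Z/n\Z$. Since $e_{i+1}(\rad H)e_i=k[[z]]t_i$, the automorphisms fixing all $e_i$ are the maps $t_i\mapsto u_it_i$ with $u_i\in k[[z]]^\times$. Such a map sends $z$ to $z\prod u_i$, while rotations fix $z$. This proves surjectivity. If $\prod u_i=1$, there are $v_i\in k[[z]]^\times$ with $v_{i+1}=u_iv_i$, and the map is conjugation by $\sum v_ie_i$. This proves injectivity.
\end{proof}

\begin{remark}\label{r:nonabelian}
The two composites of $z+z^2$ and $z+z^3$ have coefficients $2$ and $3$ at $z^4$. So $\G$ is not abelian, over any field. In particular, $\Aut(\cd^b(\ct_n))$ is never isomorphic to $k^\times\times\Z/n\Z\times\Z$.
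\end{remark}

Let $\Lambda'$ be the graded algebra with basis the idempotents $e_i$ and elements $\alpha_i\in e_{i+1}\Lambda'e_i$ of degree $1$, $i\in\Z/n\Z$, where all $\alpha_j\alpha_i$ vanish. For a bounded complex $(V,\delta)$ over $\ct_n$, define a dg $\Lambda'$-module by
\[P'(V)=\bigoplus_ie_iV\ten_ke_i\Lambda',\qquad\partial v=\delta v+(-1)^{|v|}(t_iv)\alpha_i\quad(v\in e_iV).\]
For $c\in\Z/n\Z$ and scalars $b_i\in k^\times$ with product $b$, let $\phi$ be the automorphism of $\Lambda'$ given by
\begin{equation}\label{e:phi}
\phi(e_i)=e_{i-c},\qquad\phi(\alpha_i)=b_i\alpha_{i-c}.
\end{equation}

\begin{lemma}\label{l:koszul}
The dg functor $P'$ induces a triangle equivalence $\cd^b(\ct_n)\to\per\Lambda'$, under which $g^{-1}(b,c,p)$ corresponds to $\Sigma^p\phi^*$.
\end{lemma}

\begin{proof}
As a complex, $P'(V)$ is an extension of two shifted copies of $V$. So $P'$ preserves acyclicity and induces a triangle functor, which sends $S_i$ to $e_i\Lambda'$. The spaces $\Hom(S_i,\Sigma^pS_j)$ and $(e_j\Lambda'e_i)^p$ are one-dimensional for $(p,j)=(0,i),(1,i+1)$, and zero otherwise. The nonsplit extension $E$ of $S_i$ by $S_{i+1}$ stays nonsplit, since $H^*P'(E)$ has dimension $2$ rather than $4$. By d\'evissage, the functor is fully faithful with image in $\per\Lambda'$. The image contains $\Lambda'$ and is thick, as idempotents split in $\cd^b(\ct_n)$. So the functor is an equivalence.

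Put $\theta(e_{i-c})=e_i$ and $\theta(t_{i-c})=b_it_i$. Then $\theta(z)=bz$, and $v\ten x\mapsto v\ten\phi(x)$ is an isomorphism of dg functors $P'\theta_*\to\phi^*P'$.
\end{proof}

In rank $1$, the algebra $\Lambda'$ is $\Lambda$ with $w=1$. Thus $\cs_1\simeq\cd^b(\ct_1)$, and we put $f=g$ in this case. Theorem~\ref{t:orbit}(a) is proved.

\section{The triangle structure}\label{s:triangle}

For every $w$ we now have $f^{-1}(a,n)=\Sigma^n\varphi_a^*$, and likewise $g^{-1}(b,c,m)=\Sigma^m\phi^*$. The dg orbit categories are formed with these dg functors.

\subsection{Orbit categories of $\cs_w$}
\begin{proof}[Proof of Theorem~\ref{t:orbit}(b)]
For $A=\Lambda$ and $F=\Sigma^n\varphi_a^*$, the algebra $B$ of Lemma~\ref{l:orbit} is $\tL$. Let $V$ be a block over $k[r,r^{-1}]$, with basis $v,Nv,\dots,N^{\ell-1}v$. The $k$-span $V_0$ of this basis is a block over $k$, and $P(V)=P(V_0)\ten_\Lambda\tL$. By Proposition~\ref{p:normal}, the functor $\per\Lambda\to\per\tL$ is essentially surjective. Now apply Lemma~\ref{l:orbit}.
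\end{proof}

\subsection{Orbit categories of derived tubes}
\begin{proof}[Proof of Theorem~\ref{t:orbit}(c)]
Take $A=\Lambda'$ with $n'$ vertices and $F=\Sigma^m\phi^*$, with $\phi$ as in \eqref{e:phi}. The algebra of Lemma~\ref{l:orbit} is $B=\bigoplus_p\Lambda'u^p$, where
\[|u|=m,\qquad e_iu=ue_{i-c},\qquad\alpha_iu=(-1)^mb_i\,u\alpha_{i-c}.\]
Put $y=u^{d'}$. Since $cd'\equiv1$, we have $e_i=y^ie_0y^{-i}$, whence $Be_0B=B$. By graded Morita theory, $M\mapsto Me_0$ is a triangle equivalence $\per B\to\per(e_0Be_0)$.

The algebra $e_0Be_0$ has as a basis the $u^pe_0$ with $p\equiv0$ and the $u^p\alpha_0$ with $p\equiv-d'$ modulo $n'$. These are the elements $r^j$ and $r^js$, $j\in\Z$, where
\[r=u^{n'}e_0,\qquad s=y^{-1}\alpha_0,\qquad|r|=n,\qquad|s|=1-md'=w.\]
Clearly $s^2=0$. Moving $\alpha_0$ past $u^{n'}$ produces each $b_i$ exactly once, since $c$ generates $\Z/n'\Z$. So $sr=(-1)^nb\,rs$. Therefore $e_0Be_0=\tL$ with $a=(-1)^{nd}b$. This equals $(-1)^{dn'}b$, because $m\mid d$ implies $md\equiv d\pmod2$.

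Let $U\in\ct_{n'}$ be uniserial with top $S_0$ and basis $v_0,\dots,v_{\ell-1}$, where $t_iv_i=v_{i+1}$ and $v_\ell=0$. Then $(P'(U)\ten_{\Lambda'}B)e_0$ is free over $\tL$ on the elements $v_iy^i$, and
\[\partial(v_iy^i)=v_{i+1}\alpha_iy^i\in k^\times\cdot(v_{i+1}y^{i+1})s.\]
So it is $P(V)$ for a block $V$ of length $\ell$. Up to shift, every block arises in this way. By Proposition~\ref{p:normal}, the hypothesis of Lemma~\ref{l:orbit} holds. Hence $\cd^b(\ct_{n'})/g^{-1}(b,c,m)$ is canonically triangulated and triangle equivalent to $\per\tL$. Part (b) finishes the proof.
\end{proof}

\begin{example}\label{e:counter}
Let $\operatorname{char}k\neq2$, $w=0$ and $n=2$, so that $d=m=c=1$ and $n'=2$. Then $a=1$ and $b=-1$ satisfy $a=((-1)^db)^{n'}$. Here, as in \cite[Section 2.4]{FY}, the functor $g^{-1}(-1,1,1)$ is $\tau\Sigma$ composed with a change of sign of one arrow. We have just seen that its orbit category is $\per\tL$ with $sr=-rs$. An isomorphism $\mathrm{id}\cong\Sigma^2$ on this category would give a unit $\lambda r+\mu rs$ commuting with $s$, and there is none. So it is not triangle equivalent to $\cs_0/\Sigma^2$, where $r$ is central and $\Sigma^2\cong\mathrm{id}$.
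\end{example}

\section{The Ringel--Hall Lie algebra}\label{s:lie}

Let $k$ have $q$ elements and $\cR=\cs_w/\Sigma^2$. By Theorem~\ref{t:orbit}(b), we may take $\cR=\per\tL$ with $r$ central of degree $2$. Setting $r=1$, we view a pair as a finite-dimensional $\Z/2\Z$-graded vector space with a nilpotent operator $N$ of parity $d$. Blocks are uniserial pairs, and we use the same letter for a block and for the corresponding indecomposable of $\cR$.

\subsection{The definition}
For indecomposables $X,Y,L$, the Hall number $F^L_{YX}$ counts the orbits of $\Aut X\times\Aut Y$ on the set of triangles $X\to L\to Y\to\Sigma X$. Write $h_X$ for the class of $X$ in the Grothendieck group $K_0(\cR)$, and $h=h_{\tL}$. The element $h$ generates $K_0(\cR)$, and $\dim V^{\mathrm{even}}-\dim V^{\mathrm{odd}}$ is additive on triangles by Lemma~\ref{l:cone}. So $K_0(\cR)=\Z h$ is free of rank one. The symmetric Euler form is $I(h_X,h_Y)=\chi(X,Y)+\chi(Y,X)$, where $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,\Sigma Y)$.

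All indecomposables have residue field $k$. The Lie algebra of Peng--Xiao \cite{PX00} (see \cite{XXZ} for the case where some $h_X$ vanish) is therefore the free $\Z/(q-1)$-module on $h$ and symbols $u_X$, one for each indecomposable $X$, with
\[[h,u_Y]=I(h,h_Y)u_Y,\qquad[u_X,u_Y]=u_X*u_Y-u_Y*u_X-\delta_{X,\Sigma Y}h_X,\]
where $u_X*u_Y=\sum_LF^L_{YX}u_L$, summed over indecomposables $L$.

The integral form is defined as in \cite[Section 4.2]{FY}. One takes the product of these Lie algebras over all finite extensions $E$ of $k$, and in it the Lie subring generated by the diagonal elements $h$ and $u_X$. Tensoring with $\Q$ gives $\mg$. We shall find integer structure constants independent of $E$. No nonzero integer is divisible by all $|E|-1$, so $h$ and the $u_X$ will form a basis of $\mg$ with the same constants.

\subsection{Hall numbers}
\begin{proposition}\label{p:hall}
Let $X,Y,L$ be blocks. Then $F^L_{YX}\equiv1\pmod{q-1}$ if there is an exact sequence of pairs of one of the forms
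\begin{itemize}
\item[(i)] $0\to X\to L\to Y\to0$,
\item[(ii)] $0\to\Sigma Y\to X\to L\to0$,
\item[(iii)] $0\to L\to Y\to\Sigma X\to0$.
\end{itemize}
Otherwise $F^L_{YX}\equiv0\pmod{q-1}$.
\end{proposition}

\begin{proof}
We write $q^*$ for an unspecified power of $q$. Let $Z$ be the set of chain maps $X\to L$ whose cone is isomorphic to $Y$ in $\cR$.

We start with a standard orbit count, cf.\ \cite{PX00,XX}. Triangles with the same first morphism form one orbit of $\Aut Y$. So $F^L_{YX}$ is the number of orbits of $\Aut X$ on the homotopy classes in $Z$. Such a class $f$ is nonzero, because $Y$ is indecomposable. Its stabilizer is therefore $1+\{e\in\rad\End X\mid fe=0\}$, of order $q^*$, whereas $|\Aut X|=(q-1)q^*$. Each homotopy class contains the same number $q^*$ of chain maps. Hence each orbit accounts for $(q-1)q^*$ elements of $Z$, and
\begin{equation}\label{e:count}
|Z|\equiv(q-1)F^L_{YX}\pmod{(q-1)^2}.
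\end{equation}

By Lemma~\ref{l:cone}, for $f\in Z$ the rank of $f_0$ must be $\rho=\frac12(\dim X+\dim L-\dim Y)$. The sequences (i), (ii), (iii) require $\rho=\dim X$, $\rho=\dim L$, $\rho=0$ respectively. If no morphism of pairs $X\to L$ has rank $\rho$, then $Z$ is empty and none of the sequences exists. Assume that such morphisms $f_0$ exist. By uniseriality, they all have the same kernel and the same image. For $\rho>0$ there are $(q-1)q^*$ of them, as many as automorphisms of the block $f_0(X)$.

If $\rho=\dim X$, the cone is $\cok f_0$ for every $f_1$. So $|Z|=(q-1)q^*$ if (i) exists, and $Z$ is empty otherwise. If $\rho=\dim L$, the cone is $\Sigma\ker f_0$, and the same holds with (ii).

In the remaining case, $\ker f_0$ and $\cok f_0$ are both blocks. The pair $W$ of Lemma~\ref{l:cone} is a block exactly when its operator has a one-dimensional kernel. This means that $f_1$ does not map the socle of $X$ into $NL$. The socle is a line and $NL$ is a hyperplane, so the number of such $f_1$ is $0$ or $(q-1)q^*$. All the resulting blocks $W$ are isomorphic, as they have the same length and the same socle. Thus for $\rho>0$ the number $|Z|$ is $0$ or $(q-1)^2q^*$. For $\rho=0$ it is $0$ or $(q-1)q^*$. The latter happens exactly when (iii) exists, because $W$ runs through all extensions of $\Sigma X$ by $L$ as $f_1$ varies.

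In each case the claim follows from \eqref{e:count}.
\end{proof}

\subsection{The structure constants}
Put $\kappa=(-1)^d$. Let $\langle i,\eps\rangle$ be the block of length $i$ whose socle is even if $\eps=+1$ and odd if $\eps=-1$, and write $u_i^\eps=u_{\langle i,\eps\rangle}$. Then
\[\Sigma\langle i,\eps\rangle\cong\langle i,-\eps\rangle,\qquad h_{\langle i,\eps\rangle}=\eps(1+\kappa+\dots+\kappa^{i-1})h,\qquad I(h,h)=2(1-\kappa).\]
The nonzero proper subpairs of $\langle i,\eps\rangle$ are the $\langle j,\eps\rangle$ with $0<j<i$, and the corresponding quotients are $\langle i-j,\eps\kappa^j\rangle$. Proposition~\ref{p:hall} thus reads
\begin{equation}\label{e:product}
u_i^\eps*u_j^\eta=\delta_{\eta,\eps\kappa^i}\,u_{i+j}^\eps+
\begin{cases}
\delta_{\eta,-\eps}\,u_{i-j}^{\eps\kappa^j}&\text{if }i>j,\\
0&\text{if }i=j,\\
\delta_{\eta\kappa^{j-i},-\eps}\,u_{j-i}^\eta&\text{if }i<j.
\end{cases}
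\end{equation}
This expression is symmetric in the two factors when $\kappa^i=\kappa^j=1$.

\begin{proof}[Proof of Theorem~\ref{t:lie}]
(a) Here $\kappa=1$. The product $*$ is commutative and $I=0$. So $h$ is central, $[u_i^\eps,u_j^\eps]=0$ and $[u_i^+,u_j^-]=-i\delta_{ij}h$. These are the Heisenberg relations for the basis $-\frac1iu_i^+$, $u_i^-$, $h$.

(b) Here $\kappa=-1$. The class of $\langle i,\eps\rangle$ is $\eps h$ for odd $i$ and $0$ for even $i$. So $[h,u_i^\eps]$ is $4\eps u_i^\eps$ for odd $i$ and $0$ for even $i$. Put $v_0=h$, and $v_i=u_i^+-u_i^-$ for even $i>0$. Formula \eqref{e:product} gives
\begin{align*}
[u_i^\eps,u_j^\eta]&=0&&(i,j\text{ even}),\\
[u_i^\eps,u_j^\eta]&=\eps\eta\bigl(u_{i+j}^\eta+\sgn(j-i)u_{|j-i|}^\eta\bigr)&&(i\text{ even},\ j\text{ odd}),\\
[u_i^\eps,u_j^\eps]&=0,\qquad[u_i^+,u_j^-]=v_{i+j}-v_{|i-j|}&&(i,j\text{ odd}).
\end{align*}
Hence the elements $u_i^++u_i^-$ with $i$ even are central. They are completed to a basis of $\mg$ by
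\[a_x=\tfrac12v_{2x},\qquad b_y=u_{2y}^+,\qquad c_y=u_{2y}^-,\]
which satisfy the relations of the theorem.

It remains to see that no nonzero combination of the $a_x,b_y,c_y$ is central. As $[a_0,b_y]=2b_y$ and $[a_0,c_y]=-2c_y$, a central combination has the form $\sum\lambda_xa_x$. If $x$ is maximal with $\lambda_x\neq0$, then $b_{x+1/2}$ has a nonzero coefficient in the bracket of this element with $b_{1/2}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R. Bautista and S. Liu, \emph{The bounded derived categories of an algebra with radical squared zero}, J. Algebra \textbf{482} (2017), 303--345.

\bibitem{CY} X.-W. Chen and Y. Ye, \emph{The $\mathbf D$-standard and $\mathbf K$-standard categories}, Adv. Math. \textbf{333} (2018), 159--193.

\bibitem{FY} C. Fu and D. Yang, \emph{The Ringel--Hall Lie algebra of a spherical object}, arXiv:1103.1241. Statements and numbering are quoted from this version.

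\bibitem{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Jo} P. J{\o}rgensen, \emph{Auslander--Reiten theory over topological spaces}, Comment. Math. Helv. \textbf{79} (2004), 160--182.

\bibitem{Ke94} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Ke05} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem{KYZ} B. Keller, D. Yang and G. Zhou, \emph{The Hall algebra of a spherical object}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 771--784.

\bibitem{MY} J.-i. Miyachi and A. Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. \textbf{129} (2001), 341--368.

\bibitem{Op24} S. Opper, \emph{Integration of Hochschild cohomology, derived Picard groups and uniqueness of lifts}, arXiv:2405.14448.

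\bibitem{Op25} S. Opper, \emph{Autoequivalences of Fukaya categories of surfaces and graded gentle algebras}, arXiv:2510.11543.

\bibitem{PX97} L. Peng and J. Xiao, \emph{Root categories and simple Lie algebras}, J. Algebra \textbf{198} (1997), 19--56.

\bibitem{PX00} L. Peng and J. Xiao, \emph{Triangulated categories and Kac--Moody algebras}, Invent. Math. \textbf{140} (2000), 563--603.

\bibitem{St} T. Stai, \emph{The triangulated hull of periodic complexes}, arXiv:1510.03574.

\bibitem{XX} J. Xiao and F. Xu, \emph{Hall algebras associated to triangulated categories}, Duke Math. J. \textbf{143} (2008), 357--373.

\bibitem{XXZ} J. Xiao, F. Xu and G. Zhang, \emph{Derived categories and Lie algebras}, arXiv:math/0604564.

\bibitem{Ya} D. Yang, \emph{The derived category of an algebra with radical square zero}, arXiv:1612.05750.

\end{thebibliography}

\end{document}
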